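\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\support}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{{\bf Deterministic Polynomial-Time Algorithms for\\ Quantum Mean Values in Two Dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic task for a quantum simulator is to evolve a product state for a short time and then estimate the mean value of a tensor product observable. We study the classical complexity of this task on a two-dimensional lattice of $n$ sites. For shallow circuits a randomized polynomial time algorithm is known. For evolution under a local Hamiltonian, the known worst-case algorithms are randomized and take quasi-polynomial time, even when the evolution time is constant.

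We give deterministic polynomial time algorithms for both problems. For Hamiltonian dynamics we approximate mean values and return amplitudes, including their phases, to additive error $\eps$ in time $\poly(n,1/\eps)$ for all evolution times $O(\log\log n)$. For circuits of depth $d$ the running time is $2^{O(d^2)}\poly(n,1/\eps)$. Both results rest on a deterministic algorithm for the inner product of two matrix product states whose sites are arranged in different orders. It follows the usual Monte Carlo estimator site by site, and compresses the distribution of partial samples after every step.
\end{abstract}

\section{Introduction}

Simulating the dynamics of many-body systems is one of the main intended uses of quantum hardware. Present devices often arrange their qubits in a plane, and they stay coherent only for a limited time. It is therefore natural to ask which quantities produced by a short two-dimensional evolution are beyond the reach of a classical computer.

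Consider $n$ sites on a rectangular grid with at least two rows and two columns, each carrying a system of constant dimension $q$. A \emph{plaquette} is a $2\times 2$ block of sites. A \emph{local Hamiltonian} is a sum $H=\sum_p h_p$, where $h_p$ is a Hermitian operator of norm at most $1$ acting on the plaquette $p$. Every bounded finite-range interaction takes this form after grouping sites and rescaling time by a constant. An \emph{evolution of duration $t$} with $K$ segments is a unitary
\[
U=e^{-i\tau_KH_K}\cdots e^{-i\tau_1H_1}\enspace,
\]
where $H_1,\dots,H_K$ are local Hamiltonians and $\tau_1,\dots,\tau_K\geq0$ add up to $t$. Given single-site operators $O_1,\dots,O_n$ of norm at most $1$, the \emph{mean value problem} asks for an additive approximation of
\[
\mu=\bra{0^n}U^\dagger(O_1\otimes\cdots\otimes O_n)U\ket{0^n}\enspace.
\]
Output probabilities, parities, string order parameters and the characteristic function of the total magnetization are all of this form. A closely related quantity is the \emph{return amplitude} $\bra{0^n}U\ket{0^n}$, also known as the Loschmidt amplitude. These quantities involve all the sites at once, so they cannot be computed from a single light cone.

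When $U$ is a two-dimensional circuit of constant depth, Bravyi, Gosset and Movassagh~\cite{BGM21} approximate $\mu$ in polynomial time by a Monte Carlo algorithm. A Hamiltonian evolution has no exact light cones, and extending their method to it has so far cost quasi-polynomial time~\cite{AM23,WZWY24}. Wu et al.~\cite{WZWY24} obtained polynomial time on average over the input state and the observable, and left the worst case open. This leaves two questions about the problem defined above. Can it be solved in polynomial time for every constant $t$? And is randomness needed, even for circuits?

\subsection{Our results}

We answer both questions. Throughout the paper $0<\eps\leq1/2$.

\begin{theorem}\label{thm:dynamics}
There is a deterministic algorithm that, given an evolution $U$ of duration $t$ with $K$ segments, approximates $\mu$ and $\bra{0^n}U\ket{0^n}$ to additive error $\eps$. It runs in time $\poly(n,K,1/\eps)$ whenever $t=O(\log\log(n/\eps))$, and in time $K^{O(1)}\,2^{O(t^2)}\,(n/\eps)^{O(t+1)}$ for every $t$.
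\end{theorem}

The theorem holds for every input, and it recovers the sign or phase as well as the absolute value. To the best of our knowledge no polynomial bound was known for all constant $t$, even for randomized algorithms. Our second result removes the randomness from the algorithm of~\cite{BGM21}.

\begin{theorem}\label{thm:circuits}
There is a deterministic algorithm that, given a circuit $U$ of depth $d$ with nearest-neighbor gates on the grid, approximates $\mu$ to additive error $\eps$ in time $2^{O(d^2)}\poly(n,1/\eps)$.
\end{theorem}

The dependence on $d$ has the same form as in~\cite{BGM21}, so the running time is polynomial up to depth $O(\sqrt{\log n})$. The dependence on $n$ and $\eps$ is worse, as the randomized algorithm takes time $n\eps^{-2}2^{O(d^2)}$.

In both settings the quantity of interest is, exactly or approximately, the inner product of two matrix product states (MPS) that traverse the grid in different orders. Computing such an inner product exactly is \#P-hard (see~\cite{BGM21}). Our main technical result is that it can be approximated without sampling.

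\begin{theorem}\label{thm:overlap}
Let $\psi$ and $\phi$ be matrix product states on the same $n$ sites, in two arbitrary orders, with bond dimension at most $\chi$ and norm at most $1$. There is a deterministic algorithm that approximates $\ip{\psi}{\phi}$ to additive error $\eps$ in time $\poly(n,\chi,1/\eps)$.
\end{theorem}

The Monte Carlo estimator for $\ip\psi\phi$ draws a string one site at a time. Its conditional expectation given a prefix is another inner product of the same kind, so we cannot evaluate it. However, this conditional expectation is the trace of an operator attached to the prefix, and these operators have two useful properties. Their pairwise Frobenius inner products are easy to compute, because each of them splits into a factor involving only $\psi$ and a factor involving only $\phi$. Moreover, any linear combination of them has rank at most $\chi$, so its trace is controlled by its Frobenius norm. We can therefore replace a distribution over prefixes by one of small support, and be sure that the expectation has barely moved, without ever knowing its value.

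For Theorem~\ref{thm:dynamics} we cut the grid into strips whose width $\ell$ is at most logarithmic. Earlier algorithms pay $2^{O(\ell^2)}$ to handle such a strip. We pay only $e^{O(\ell t)}$, by applying a recent entanglement bound of Kim et al.~\cite{Kim25} along the strip. This is the source of the polynomial running time, and Theorem~\ref{thm:overlap} makes the algorithm deterministic.

\subsection{Previous Results}

The mean value problem for shallow circuits was introduced in~\cite{BGM21}. The reduction to two matrix product states comes from that paper, and the estimator applied to them is a variant of one by Van den Nest~\cite{VdN11}. Beyond two dimensions, output probabilities of constant-depth circuits were approximated in quasi-polynomial time in~\cite{CC21,BGL24}, and recently in polynomial time by Coudron et al.~\cite{CGNRT26}. The last result also yields $|\mu|$, but it does not determine the sign or phase of $\mu$.

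For Hamiltonian dynamics, Wild and Alhambra~\cite{WA23} gave polynomial time algorithms for local observables at any constant time, and for the return amplitude at times below a fixed threshold. McDonough et al.~\cite{MYLZ25} improved the bounds for local observables. Global observables on the grid were treated by Aghaei Saem and Moosavian~\cite{AM23} and by Wu et al.~\cite{WZWY24}, who truncate light cones and then apply the Monte Carlo method of~\cite{BGM21}. The resulting running time is $n^{O(\log n)}$ for constant $t$ and inverse polynomial $\eps$.

Our proofs use several known tools. Derandomizing an algorithm by storing a small distribution over its states, and reducing the support after each step, is a technique of Buchbinder and Feldman~\cite{BF18}; see also Koller and Megiddo~\cite{KM94}. These works use basic solutions of linear programs to control polynomially many expectations. We have to control an operator with exponentially many entries, and we do so with the greedy form~\cite{Jon92} of Maurey's lemma~\cite{Pis81}, which is closely related to kernel herding~\cite{CWS10}. Splitting an evolution into overlapping blocks by means of the Lieb--Robinson bound~\cite{LR72} is due to Osborne~\cite{Osb06} and Haah et al.~\cite{HHKL18}. Kim et al.~\cite{Kim25} bounded the growth of the sum of the Schmidt coefficients, and deduced a guarantee for the MPS simulation of chains. We prove the version that we need using the soft thresholding of Bachmayr and Schneider~\cite{BS17}.

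\section{Additional Notation}

We write $\|X\|$ for the operator norm, $\langle X,Y\rangle=\Tr(X^\dagger Y)$ for the Frobenius inner product, and $\|X\|_F$ for the corresponding norm. The basis states of a site are indexed by $\Sigma=\{0,\dots,q-1\}$. Constants hidden by asymptotic notation may depend on $q$. Numbers in the input have rational real and imaginary parts, and running times omit a factor polynomial in their bit length.

Fix an order of the sites. \emph{Cut $c$} separates the first $c$ sites from the others. Viewing a vector $v$ as a matrix across this cut, its singular values are its \emph{Schmidt coefficients} and its rank is its \emph{Schmidt rank}. We denote the sum of the Schmidt coefficients by $\nu_c(v)$. This is a norm, and
\begin{equation}\label{eq:local}
\nu_c((A\otimes B)v)\leq\|A\|\,\|B\|\,\nu_c(v)
\end{equation}
whenever $A$ and $B$ act on opposite sides of the cut. An MPS of bond dimension $\chi$ in the given order is a vector with entries $v(x_1,\dots,x_n)=A_1(x_1)\cdots A_n(x_n)$, where each $A_i(x_i)$ is a matrix with at most $\chi$ rows and columns. All its Schmidt ranks are at most $\chi$, and conversely every vector with this property is such an MPS. We use the standard polynomial time operations on matrix product states~\cite{Sch11}. In particular, $\bra vA_1\otimes\cdots\otimes A_n\ket v$ can be computed exactly for any single-site operators $A_i$.

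For a \emph{prefix} $x\in\Sigma^i$, let $v_x=(\bra x\otimes I)v$. This is a vector on the last $n-i$ sites, and a scalar when $i=n$. The empty prefix is denoted by $\varnothing$. The vectors $v_x$ with $x\in\Sigma^i$ span a space whose dimension is the Schmidt rank of $v$ at cut $i$.

\section{Inner Products of Matrix Product States}

In this section we prove Theorem~\ref{thm:overlap} in a more general form. Order the sites so that all the Schmidt ranks of $\psi$ are at most $\chi$. We assume nothing about the ranks of $\phi$. The algorithm accesses each $v\in\{\psi,\phi\}$ only through two kinds of \emph{queries}: an entry $v_x$ for $x\in\Sigma^n$, and an inner product $\ip{v_x}{v_y}$ for prefixes $x,y$ of equal length. Since
\begin{equation}\label{eq:query}
\ip{v_x}{v_y}=\bra v\big(\ket x\bra y\otimes I\big)\ket v
\end{equation}
is the mean value of a tensor product of single-site operators, both kinds of queries can be answered in polynomial time when $v$ is an MPS in \emph{any} order.

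Define the \emph{weight} of a prefix $x$ and, when the weight is positive, its \emph{operator}, by
\[
w(x)=\frac{\|\psi_x\|^2+\|\phi_x\|^2}{2}\qquad\text{and}\qquad T_x=\frac{\ket{\phi_x}\bra{\psi_x}}{w(x)}\enspace.
\]
We may assume $w(\varnothing)>0$. The number we want is $\ip\psi\phi=w(\varnothing)\Tr T_\varnothing$. Our procedure appears as Algorithm~\ref{alg:overlap}. It stores only prefixes and their probabilities, and never writes down the operators $T_x$.

\begin{algorithm}[ht]
\caption{\textsf{Inner Product}$(\psi,\phi,\chi,\eps)$}\label{alg:overlap}
Let $m=\lceil n^2\chi/\eps^2\rceil$, and let $\cD_0$ give probability $1$ to $\varnothing$.\\
\For{$i=1$ \KwTo $n$}{
Let $\cE_i$ give probability $\Pr_{\cD_{i-1}}[x]\cdot w(xb)/w(x)$ to $xb$, for all $x\in\support(\cD_{i-1})$ and $b\in\Sigma$.\\
Denote $\bar T_i=\bE_{x\sim\cE_i}[T_x]$.\\
\For{$j=1$ \KwTo $m$}{
Choose $y_j\in\support(\cE_i)$ minimizing $\big\|\sum_{r=1}^{j}(T_{y_r}-\bar T_i)\big\|_F^2$.\label{line:greedy}
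}
Let $\cD_i$ be the uniform distribution over the multiset $\{y_1,\dots,y_m\}$.
}
\Return{$w(\varnothing)\cdot\bE_{x\sim\cD_n}[\Tr T_x]$}.
\end{algorithm}

The following observation collects the elementary properties of the algorithm.

\begin{observation}\label{obs:basic}
For every $1\leq i\leq n$:
\begin{enumerate}
\item $\cE_i$ and $\cD_i$ are distributions over prefixes of positive weight, and $|\support(\cE_i)|\leq qm$.\label{it:dist}
\item $\bE_{x\sim\cE_i}[\Tr T_x]=\bE_{x\sim\cD_{i-1}}[\Tr T_x]$.\label{it:mart}
\item For all $x,y\in\support(\cE_i)$ we have $\|T_x\|_F\leq1$ and\label{it:gram}
\[
\langle T_x,T_y\rangle=\frac{\ip{\phi_x}{\phi_y}\cdot\ip{\psi_y}{\psi_x}}{w(x)\,w(y)}\enspace.
\]
\end{enumerate}
\end{observation}

\begin{proof}
Splitting a squared norm according to the next symbol gives $w(x)=\sum_bw(xb)$. Item~\ref{it:dist} follows by induction, because $\cD_{i-1}$ has at most $m$ prefixes in its support. In the same way $\ip{\psi_x}{\phi_x}=\sum_b\ip{\psi_{xb}}{\phi_{xb}}$, and the terms with $w(xb)=0$ vanish. Hence
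\[
\Tr T_x=\frac{\ip{\psi_x}{\phi_x}}{w(x)}=\sum_{b:\,w(xb)>0}\frac{w(xb)}{w(x)}\cdot\Tr T_{xb}\enspace,
\]
and averaging over $x\sim\cD_{i-1}$ gives item~\ref{it:mart}. Finally, $\|T_x\|_F=\|\psi_x\|\|\phi_x\|/w(x)\leq1$ by the inequality of the means, and the formula in item~\ref{it:gram} is the expansion of $\Tr(T_x^\dagger T_y)$.
\end{proof}

Next we bound the effect of replacing $\cE_i$ by $\cD_i$. The first step is the greedy form of Maurey's lemma.

\begin{lemma}\label{lem:maurey}
For every $1\leq i\leq n$, $\;\|\bE_{x\sim\cD_i}[T_x]-\bar T_i\|_F\leq1/\sqrt m$.
\end{lemma}

\begin{proof}
Let $Z_j=\sum_{r\leq j}(T_{y_r}-\bar T_i)$, so that $Z_0=0$. If $y$ is drawn from $\cE_i$, then $T_y-\bar T_i$ has mean zero. Since $y_j$ is a minimizer,
\[
\|Z_j\|_F^2\leq\bE_y\big[\|Z_{j-1}+T_y-\bar T_i\|_F^2\big]
=\|Z_{j-1}\|_F^2+\bE_y\big[\|T_y\|_F^2\big]-\|\bar T_i\|_F^2\leq\|Z_{j-1}\|_F^2+1\enspace.
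\]
Thus $\|Z_m\|_F\leq\sqrt m$. The operator in the statement is $Z_m/m$.
\end{proof}

A small Frobenius norm does not in general imply a small trace, since the operators act on a space of exponential dimension. This is the point at which we use the Schmidt rank of $\psi$.

\begin{lemma}\label{lem:trace}
For every $1\leq i\leq n$,
\[
\big|\bE_{x\sim\cD_i}[\Tr T_x]-\bE_{x\sim\cD_{i-1}}[\Tr T_x]\big|\leq\sqrt{\chi/m}\enspace.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projector onto the span of $\{\psi_x:x\in\Sigma^i\}$. Its rank is at most $\chi$, and so $\|\Pi\|_F\leq\sqrt\chi$. Every prefix $x$ of length $i$ and positive weight satisfies $T_x\Pi=T_x$. Therefore $X=\bE_{x\sim\cD_i}[T_x]-\bar T_i$ satisfies $X\Pi=X$, and
\[
|\Tr X|=|\langle\Pi,X\rangle|\leq\|\Pi\|_F\,\|X\|_F\leq\sqrt{\chi/m}
\]
by the Cauchy--Schwarz inequality and Lemma~\ref{lem:maurey}. By item~\ref{it:mart} of Observation~\ref{obs:basic}, $\Tr X$ is the difference in the statement.
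\end{proof}

Together with~\eqref{eq:query}, the following theorem gives Theorem~\ref{thm:overlap}.

\begin{theorem}\label{thm:query}
Algorithm~\ref{alg:overlap} approximates $\ip\psi\phi$ to additive error $\eps(\|\psi\|^2+\|\phi\|^2)/2$. It makes $O(n^5\chi^2/\eps^4)$ queries, and its remaining work is polynomial in $n$, $\chi$, $1/\eps$ and the bit length of the answers.
\end{theorem}

\begin{proof}
Summing Lemma~\ref{lem:trace} over all iterations gives
\[
\big|\bE_{x\sim\cD_n}[\Tr T_x]-\Tr T_\varnothing\big|\leq n\sqrt{\chi/m}\leq\eps\enspace,
\]
and multiplying by $w(\varnothing)$ gives the error bound.

In iteration $i$ the algorithm queries $\ip{\psi_x}{\psi_y}$ and $\ip{\phi_x}{\phi_y}$ for all pairs among the at most $qm$ extensions of prefixes in $\support(\cD_{i-1})$. The answers determine $\cE_i$ and, by Observation~\ref{obs:basic}, all the numbers $\langle T_x,T_y\rangle$. The objective in Line~\ref{line:greedy} is the squared norm of a known linear combination of the operators $T_x$, so it can be evaluated exactly from these numbers. For $x\in\Sigma^n$ we have $\Tr T_x=\overline{\psi_x}\,\phi_x/w(x)$, which takes two more queries. In total there are $O(nm^2)$ queries. All the arithmetic is rational, and bit lengths do not accumulate between iterations because the probabilities of $\cD_i$ are multiples of $1/m$.
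\end{proof}

\subsection{A Hard Example of Large Schmidt Rank}

The number of queries made by the Monte Carlo estimator does not depend on $\chi$. Here we show that every deterministic algorithm in our query model needs $\Omega(\chi)$ queries, already for error $1/2$.

Let $q=2$, $n=2k$ and $\chi=2^k$. For a function $s\colon\{0,1\}^k\to\{-1,1\}$, consider
\[
\psi=\chi^{-1/2}\sum_{z\in\{0,1\}^k}\ket{z,z}\qquad\text{and}\qquad\phi=\chi^{-1/2}\sum_{z\in\{0,1\}^k}s(z)\ket{z,z}\enspace.
\]
All the Schmidt ranks are at most $\chi$, and $\ip\psi\phi$ is the average of $s$. For prefixes of length $i\leq k$, the inner product $\ip{\phi_x}{\phi_y}$ equals $2^{-i}$ if $x=y$ and $0$ otherwise, regardless of $s$. Every other query depends on at most two values of $s$. Suppose that an algorithm makes fewer than $\chi/4$ queries when $s\equiv1$. Then we can change more than half of the values of $s$ to $-1$ without affecting any answer. The inner product drops from $1$ to a negative number, so the algorithm errs by more than $1/2$ on one of the two inputs.

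\section{Hamiltonian Dynamics}

In this section we prove Theorem~\ref{thm:dynamics}. We first approximate the return amplitude of an evolution $V$ of duration $t$, and reduce mean values to return amplitudes at the end. By adding a segment with the zero Hamiltonian we may assume $t\geq1$.

Let $\ell\geq2$ be an integer. Number the columns of the grid from $1$, and call the number of the left column of a plaquette its \emph{position}. Let $P_0$ and $P_1$ be the sets of plaquettes whose positions are congruent modulo $2\ell$ to $0$ and to $\ell$, respectively. Let $V_0$, $V_1$ and $V_{01}$ be the evolutions obtained from $V$ by deleting, in every segment, the terms on $P_0$, on $P_1$, and on $P_0\cup P_1$.

Deleting the terms on $P_a$ splits the grid into non-interacting vertical strips of width at most $2\ell$. The \emph{order $a$} lists these strips from left to right, and lists the sites of each strip row by row. Algorithm~\ref{alg:amplitude} uses both orders.

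\begin{algorithm}[ht]
\caption{\textsf{Return Amplitude}$(V,\eps)$}\label{alg:amplitude}
Let $\delta=\eps/6$, and let $\ell=k+1$ for the least integer $k\geq1$ with $2n^2t^2(50t/k)^k\leq\delta$.\\
Compute an MPS $\tilde\psi$ in order $0$ within distance $\delta$ of $\psi=V_0^\dagger\ket{0^n}$.\\
Compute an MPS $\tilde\phi$ in order $1$ within distance $\delta$ of $\phi=V_{01}^\dagger V_1\ket{0^n}$.\\
\Return{the estimate of $\ip{\tilde\psi}{\tilde\phi}$ given by Algorithm~\ref{alg:overlap} with accuracy parameter $\delta$}.
\end{algorithm}

Say that a plaquette \emph{crosses} a cut if it has sites on both sides of the cut.

\begin{observation}\label{obs:strips}
The following statements hold.
\begin{enumerate}
\item $V_0^\dagger$ is an evolution of duration $t$ with no terms on $P_0$, and $V_{01}^\dagger V_1$ is an evolution of duration $2t$ with no terms on $P_1$.
\item For $a\in\{0,1\}$, every cut of order $a$ is crossed by at most $4\ell$ plaquettes outside $P_a$.
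\end{enumerate}
\end{observation}

\begin{proof}
The inverse of an evolution is obtained by reversing the segments and negating the Hamiltonians, which gives the first item. For the second item, consider the cut following a site $u$. A plaquette outside $P_a$ lies in a single strip. It can cross the cut only if it lies in the strip of $u$ and meets the row of $u$, and there are at most $4\ell$ such plaquettes.
\end{proof}

It is convenient to view an evolution as generated by a piecewise constant Hamiltonian $H(s)=\sum_ph_p(s)$. We write $V(s,r)$ for the propagator from time $r$ to time $s$, and $V(s)=V(s,0)$. Let $\dist(p,p')$ be the $\ell_\infty$ distance between the lower left corners of two plaquettes. We need the following form of the Lieb--Robinson bound, whose standard proof is included in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:LR}
Let $A$ and $B$ be operators of norm at most $1$ acting on plaquettes $p$ and $p'$ with $\dist(p,p')\geq k+1$. For every evolution and all times $r\leq s$,
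\[
\big\|[V(s,r)^\dagger AV(s,r),B]\big\|\leq2\cdot\frac{(18(s-r))^k}{k!}\enspace.
\]
\end{lemma}

The next lemma is the decomposition of~\cite{Osb06,HHKL18}, applied to all the strips at once. It shows that $\ip\psi\phi$ is close to the return amplitude.

\begin{lemma}\label{lem:split}
For $\ell=k+1$ we have $\|V-V_0V_{01}^\dagger V_1\|\leq2n^2t^2(50t/k)^k$.
\end{lemma}

\begin{proof}
Let $J_a(s)=\sum_{p\in P_a}h_p(s)$, and put $\gamma=2(18t)^k/k!$. Fix a time $s$ and a plaquette $p\in P_0$, and let $h=h_p(s)$. For $0\leq r\leq s$ define
\[
h(r)=V_{01}(s,r)^\dagger\,h\,V_{01}(s,r)\qquad\text{and}\qquad F(r)=V_0(r)^\dagger\,h(r)\,V_0(r)\enspace.
\]
The Hamiltonians of $V_0$ and $V_{01}$ differ by $J_1$, and so $F'(r)=iV_0(r)^\dagger[J_1(r),h(r)]V_0(r)$. There are at most $n$ plaquettes in $P_1$, and each is at distance at least $\ell$ from $p$. Hence Lemma~\ref{lem:LR} gives $\|F'(r)\|\leq n\gamma$. Comparing $F(s)$ with $F(0)$, and then summing over $p\in P_0$, we get
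\begin{equation}\label{eq:generators}
\big\|V_0(s)^\dagger J_0(s)V_0(s)-V_{01}(s)^\dagger J_0(s)V_{01}(s)\big\|\leq n^2t\gamma\enspace.
\end{equation}

Now let $W(s)=V_0(s)^\dagger V(s)$ and $\tilde W(s)=V_{01}(s)^\dagger V_1(s)$. Both equal the identity at $s=0$, and
\[
W'=-i\,(V_0^\dagger J_0V_0)\,W\enspace,\qquad\tilde W'=-i\,(V_{01}^\dagger J_0V_{01})\,\tilde W\enspace.
\]
By~\eqref{eq:generators} the derivative of $\tilde W^\dagger W$ has norm at most $n^2t\gamma$, so $\|W(t)-\tilde W(t)\|\leq n^2t^2\gamma$. To finish, multiply by $V_0$ on the left, and note that $k!\geq(k/e)^k$ and $18e<50$.
\end{proof}

It remains to compute $\tilde\psi$ and $\tilde\phi$. A lemma of the following type was proved by Kim et al.~\cite{Kim25} for chains with long-range interactions.

\begin{lemma}\label{lem:mps}
Let $V$ be an evolution of duration $t\geq1$ with $K$ segments. Suppose that we are given an order of the sites in which every cut is crossed by at most $\kappa$ of the plaquettes that carry a non-zero term in some segment. Then, for $0<\delta<1$, an MPS in this order within distance $\delta$ of $V\ket{0^n}$ can be computed deterministically in time $\poly(n,K,t,1/\delta)\cdot e^{O(\kappa t)}$.
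\end{lemma}

\begin{proof}
We replace $V$ by a sequence of gates, bound the Schmidt coefficients of the exact intermediate states, and then show that these states can be tracked with small bond dimension.

\emph{Gates.} For a local Hamiltonian, the first-order Trotter bound (see~\cite{CSTWZ21}) gives
\[
\Big\|e^{-i\theta\sum_ph_p}-\prod_pe^{-i\theta h_p}\Big\|\leq\frac{\theta^2}{2}\sum_{p<p'}\|[h_p,h_{p'}]\|\leq\frac{n^2\theta^2}{2}\enspace.
\]
Divide each segment into $N=\lceil n^2t^2/\delta\rceil$ equal steps, and replace each step by this product. We obtain $R=KNn$ gates $G_1,\dots,G_R$ (some of them trivial) whose product is within $n^2t^2/(2N)\leq\delta/2$ of $V$. Each gate has the form $e^{-i\theta h}$, where $h$ acts on one plaquette and $\|h\|\leq1$. The angles $\theta$ on any one plaquette add up to at most $t$. Let $u_r=G_r\cdots G_1\ket{0^n}$.

\emph{Schmidt coefficients.} Fix a cut $c$. A gate that does not cross it preserves $\nu_c$. If the plaquette of $h$ crosses it, then one side of the cut contains at most two sites of the plaquette. Expanding $h$ in the basis states of these sites gives $h=\sum_{a,b}\ket a\bra b\otimes h_{ab}$, with at most $q^4$ terms and $\|h_{ab}\|\leq1$. By~\eqref{eq:local} we get $\nu_c(hv)\leq q^4\nu_c(v)$ for every $v$, and the exponential series then gives $\nu_c(e^{-i\theta h}v)\leq e^{q^4\theta}\nu_c(v)$. Since $\nu_c(\ket{0^n})=1$, it follows that
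\begin{equation}\label{eq:nu}
\nu_c(u_r)\leq\nu:=\lceil e^{q^4\kappa t}\rceil\qquad\text{for all $c$ and $r$.}
\end{equation}
The same expansion, applied to a gate, shows that a gate multiplies each Schmidt rank by at most $q^4$.

\emph{Thresholding.} Let $\alpha=\delta^2/(16R^2n^2\nu)$ and $\chi=\lceil4/\alpha^2\rceil$. Let $S_c$ be the map that replaces each Schmidt coefficient $\sigma$ at cut $c$ by $\max\{\sigma-\alpha,0\}$ and keeps the Schmidt vectors. It has three properties.
\begin{enumerate}
\item[(a)] $\|S_c(v)-S_c(v')\|\leq\|v-v'\|$ for all $v,v'$. Indeed, $S_c$ is the proximal map of the convex function $\alpha\nu_c$, and proximal maps are non-expansive~\cite{CCS10,BS17}. In particular, $\|S_c(v)\|\leq\|v\|$.
\item[(b)] $\|S_c(v)-v\|^2=\sum_\sigma\min\{\sigma,\alpha\}^2\leq\alpha\,\nu_c(v)$.
\item[(c)] If $\|v\|\leq2$, then $S_c(v)$ has Schmidt rank at most $\chi$ at cut $c$, because at most $4/\alpha^2$ coefficients exceed $\alpha$. Moreover, no Schmidt rank of $S_c(v)$ exceeds the corresponding rank of $v$. To see this, note that $S_c(v)$ can be obtained from $v$ by a linear operator acting on the first $c$ sites, and also by one acting on the last $n-c$ sites. For every cut, one of these two operators acts on only one side of it.
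\end{enumerate}

\emph{The algorithm.} Let $v_0=\ket{0^n}$. Given $v_{r-1}$, compute an MPS $v_r$ of bond dimension at most $\chi$ within distance $\delta/(4R)$ of
\[
v_r^*=S_{n-1}\circ\cdots\circ S_1(G_rv_{r-1})\enspace.
\]
By (a), (b) and~\eqref{eq:nu}, every vector $v$ satisfies $\|S_c(v)-u_r\|\leq\|v-u_r\|+\sqrt{\alpha\nu}$. Since $G_r$ is unitary,
\[
\|v_r-u_r\|\leq\|v_{r-1}-u_{r-1}\|+n\sqrt{\alpha\nu}+\frac{\delta}{4R}=\|v_{r-1}-u_{r-1}\|+\frac{\delta}{2R}\enspace.
\]
By induction $\|v_r-u_r\|\leq\delta/2$, and hence $\|v_r\|\leq2$, for all $r$. Property (c) now shows that $v_r^*$ has bond dimension at most $\chi$, and that the vectors met while computing it have bond dimension at most $q^4\chi$. Each step therefore consists of applying one gate to an MPS, bringing the MPS to canonical form, and performing $n-1$ singular value decompositions of matrices of order $O(\chi)$. The allowance $\delta/(4R)$ lets us do this in finite precision, and store $v_r$ in canonical form with entries rounded to $O(\log(n\chi R/\delta))$ bits. Finally, $v_R$ is within $\delta$ of $V\ket{0^n}$, and $\chi=\poly(n,K,t,1/\delta)\cdot e^{O(\kappa t)}$.
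\end{proof}

These lemmas yield the part of Theorem~\ref{thm:dynamics} concerning return amplitudes.

\begin{theorem}\label{thm:amplitude}
Algorithm~\ref{alg:amplitude} approximates $\bra{0^n}V\ket{0^n}$ to additive error $\eps$. For every $\lambda\geq1$, its running time is at most
\[
\poly(n,K,t,1/\eps)\cdot\exp\Big(O\Big(t^2e^\lambda+\frac t\lambda\ln\frac{nt}{\eps}\Big)\Big)\enspace.
\]
In particular, it obeys both time bounds of Theorem~\ref{thm:dynamics}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} and the choice of $\ell$, the return amplitude is within $\delta$ of $\ip\psi\phi$. Since $\psi$ and $\phi$ are unit vectors, replacing them by $\tilde\psi$ and $\tilde\phi$ changes the inner product by at most $\delta+\delta(1+\delta)\leq3\delta$. By Theorem~\ref{thm:query}, the last line of the algorithm adds an error of at most $\delta(1+\delta)^2\leq2\delta$. The total error is at most $6\delta=\eps$.

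By Observation~\ref{obs:strips}, Lemma~\ref{lem:mps} applies to both $\psi$ and $\phi$ with $\kappa=4\ell$. Together with Theorem~\ref{thm:query}, this bounds the running time by $\poly(n,K,t,1/\eps)\cdot e^{O(\ell t)}$. If $k\geq50te^\lambda$ and $k\geq\lambda^{-1}\ln(2n^2t^2/\delta)$, then $(50t/k)^k\leq e^{-\lambda k}\leq\delta/(2n^2t^2)$. Hence $\ell=O(te^\lambda+\lambda^{-1}\ln(nt/\eps))$, which gives the stated bound.

Taking $\lambda=1$ yields $K^{O(1)}2^{O(t^2)}(n/\eps)^{O(t+1)}$. Next, let $L=\ln(n/\eps)$ and suppose that $t=O(\ln L)$. Take $\lambda=\max\{1,\frac12\ln L\}$. Then $t^2e^\lambda=O(\sqrt L\ln^2L)=O(L)$ and $t/\lambda=O(1)$, so the exponential factor is polynomial in $n/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamics}]
We express $\mu$ as a return amplitude. Attach to every site an extra qubit in the state $\ket0$, on which $U$ acts trivially. Since $\|O_j\|\leq1$, the block matrix
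\[
\tilde O_j=\begin{pmatrix}O_j&(I-O_jO_j^\dagger)^{1/2}\\(I-O_j^\dagger O_j)^{1/2}&-O_j^\dagger\end{pmatrix}
\]
is a unitary on the enlarged site. Its top left block is $O_j$, so $\mu$ is the return amplitude of $U^\dagger(\tilde O_1\otimes\cdots\otimes\tilde O_n)U$.

We can write $\tilde O_j=e^{-4ig_j}$ with $g_j$ Hermitian and $\|g_j\|\leq\pi/4<1$. As the dimension is constant, exhaustive search finds in time $\poly(n/\eps)$ a rational Hermitian $g_j$ of norm at most $1$ for which the top left block of $e^{-4ig_j}$ is within $\eps/(2n)$ of $O_j$. Using these matrices changes $\mu$ by at most $\eps/2$.

Assign each site to one plaquette containing it, and let $h_p$ be a quarter of the sum of the matrices $g_j$ assigned to $p$. Then $\|h_p\|\leq1$ and $\bigotimes_je^{-4ig_j}=e^{-16i\sum_ph_p}$. Thus $\mu$ is within $\eps/2$ of the return amplitude of an evolution of duration $2t+16$ with $2K+1$ segments. Apply Theorem~\ref{thm:amplitude} to this evolution with error $\eps/2$.
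\end{proof}

\noindent\textbf{Remark:} The same construction prepares any product initial state in constant extra duration. Also, the purity of the reduced state on an arbitrary set of sites is the mean value of a product of single-site swaps on two copies of the system. Placing both copies on one grid shows that Theorem~\ref{thm:dynamics} approximates this purity as well.

\section{Shallow Circuits}

In this section we prove Theorem~\ref{thm:circuits}. Here $U$ consists of $d$ layers, each made of gates on disjoint edges of the grid. The following lemma is the reduction of~\cite{BGM21}. A short proof appears in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:BGM}
One can compute, deterministically in time $2^{O(d^2)}\poly(n)$, two matrix product states $\psi$ and $\phi$, each in its own order, with norm at most $1$ and bond dimension $2^{O(d^2)}$, such that $\mu=\ip\psi\phi$.
\end{lemma}

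Applying Theorem~\ref{thm:overlap} to these states approximates $\mu$ to additive error $\eps$ in time $2^{O(d^2)}\poly(n,1/\eps)$, as required.

\section{Conclusions}

We have shown that mean values and return amplitudes of short two-dimensional evolutions can be approximated in deterministic polynomial time. For Hamiltonian dynamics this improves on randomized quasi-polynomial time, and for shallow circuits it shows that sampling is not needed.

Our method is specific to two dimensions. On a three-dimensional lattice the strips become slabs, and polynomially many terms cross a cut of a slab. Whether signed mean values of constant-time dynamics can be approximated there in polynomial time is not settled by this work. It would also be interesting to know whether Theorem~\ref{thm:dynamics} remains polynomial up to $t=O(\sqrt{\log n})$, as Theorem~\ref{thm:circuits} does for the depth. Finally, our polynomials are large, and we do not know whether a deterministic algorithm can match the linear dependence on $n$ achieved in~\cite{BGM21}.

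\appendix

\section{Omitted Proofs}\label{app:omitted}

This appendix proves the two known results that were quoted above.

\begin{proof}[Proof of Lemma~\ref{lem:LR}]
By shifting time we may assume $r=0$. Write $X[s]=V(s)^\dagger XV(s)$. Fix $B$ and $p'$, and for each plaquette $p$ let $C_p(s)$ be the maximum of $\|[A[s],B]\|$ over operators $A$ on $p$ of norm at most $1$.

Only the at most nine terms $h_{p''}(s)$ with $\dist(p,p'')\leq1$ can fail to commute with such an operator $A$. Let $Y(s)$ be their sum, conjugated by $V(s)$ as above. Then $\frac{d}{ds}A[s]=i[Y(s),A[s]]$. By the Jacobi identity, $f(s)=[A[s],B]$ satisfies
\[
f'(s)=i[Y(s),f(s)]-i\big[A[s],[Y(s),B]\big]\enspace.
\]
The first term generates conjugation by a unitary, which preserves norms. Hence $\|f(s)\|\leq\|f(0)\|+2\int_0^s\|[Y(z),B]\|\,dz$, and so
\[
C_p(s)\leq C_p(0)+2\sum_{p'':\,\dist(p,p'')\leq1}\int_0^sC_{p''}(z)\,dz\enspace.
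\]

We show by induction on $k$ that $C_p(s)\leq2(18s)^k/k!$ whenever $\dist(p,p')\geq k+1$. For $k=0$ this is the trivial bound $C_p(s)\leq2$. For $k\geq1$ the plaquettes $p$ and $p'$ are disjoint, so $C_p(0)=0$. Every $p''$ in the sum is at distance at least $k$ from $p'$, and therefore
\[
C_p(s)\leq18\int_0^s2\cdot\frac{(18z)^{k-1}}{(k-1)!}\,dz=2\cdot\frac{(18s)^k}{k!}\enspace.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:BGM}]
Divide the columns into consecutive strips of width $2d$, the last of which may be narrower. Let $O_{\rm odd}$ and $O_{\rm even}$ be the products of the operators $O_j$ over the odd and the even strips, and define
\[
\psi=U^\dagger O_{\rm odd}^\dagger U\ket{0^n}\qquad\text{and}\qquad\phi=U^\dagger O_{\rm even}U\ket{0^n}\enspace.
\]
Both vectors have norm at most $1$, and $\ip\psi\phi=\mu$. We construct an MPS for $\phi$. The construction for $\psi$ is symmetric.

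Enlarge each even strip by $d$ columns on both sides. The enlarged strips are disjoint and have width at most $4d$. In $U^\dagger O_{\rm even}U$, every gate outside the backward light cone of the even strips cancels with its inverse. A light cone advances by at most one column per layer, so each remaining gate lies inside a single enlarged strip.

List the enlarged strips from left to right, each of them row by row, followed by any remaining sites. Every cut of this order is crossed by at most $4d+1$ grid edges lying inside an enlarged strip, and each edge carries at most $2d$ of the remaining gates. Applying a gate to an MPS multiplies the bond dimension by at most $q^2$ at the cuts that the gate crosses, and leaves it unchanged elsewhere. Single-site operators do not change it. Applying all the operators to $\ket{0^n}$ in turn therefore produces an exact MPS for $\phi$ of bond dimension at most $q^{4d(4d+1)}=2^{O(d^2)}$, within the stated time.
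\end{proof}

\end{document}
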